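\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of stability for the Poincar\'e--Korn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courtade and Fathi \cite{CF24} showed that, under a moment constraint, a measure on $\R^n$ whose Poincar\'e--Korn constant is nearly minimal must be nearly Gaussian. We give a short, elementary proof of their theorem, which also lowers the dimensional factor from $n^2$ to $n$.
\end{abstract}

\section{Introduction and Main Result}

Throughout, $n\geq 2$, $\mu$ is a Borel probability measure on $\R^n$ with mean zero, and $\gamma$ is the standard Gaussian measure. The symmetrized gradient of a differentiable vector field $u:\R^n\to\R^n$ is\footnote{The definition printed in \cite{CF24} has a minus sign. This is a misprint: the computations there use the plus sign, as does \cite{CDHMM}.}
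$$
\nabla_s u:=\tfrac12\big(\nabla u+(\nabla u)^T\big).
$$
It vanishes on the space $\mathcal A$ of fields $x\mapsto Ax$ with $A^T=-A$. We write $\mathcal C$ for the space of differentiable fields with $\int u\,d\mu=0$ and $\nabla_s u\in L^2(\mu)$.

\begin{definition}
The {\bf Poincar\'e--Korn constant} $C_{PK}(\mu)$ is the least $C\geq 0$ for which
\begin{equation}\label{eq:PK}
\inf_{a\in\mathcal A}\|u-a\|^2_{L^2(\mu)}\leq 2C\,\|\nabla_s u\|^2_{L^2(\mu)}\qquad\text{for all }u\in\mathcal C.
\end{equation}
It is $+\infty$ if there is no such $C$.
\end{definition}

Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot studied these inequalities with a view to kinetic theory. They computed the Gaussian constant \cite[Theorem 1]{CDHMM}: in the above normalization, $C_{PK}(\gamma)=1$ for every $n\geq2$. They also conjectured that $\gamma$ is the only minimizer of $C_{PK}$ among isotropic measures $e^{-\phi}dx$ with $\nabla^2\phi\geq\operatorname{Id}$. Courtade and Fathi \cite{CF24} pointed out that this class contains no measure other than $\gamma$, and proposed the following one in its place.

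\begin{definition}[Moment Assumption]
The measure $\mu$ satisfies the {\bf moment assumption} if every polynomial of degree at most $3$ has the same integral under $\mu$ and $\gamma$, and
$$
\int (x_i^2+x_j^2)\,x_j^2\,d\mu=4\qquad\text{whenever } i\neq j.
$$
\end{definition}

Closeness to $\gamma$ is measured as follows, with $\|\cdot\|_2$ the Euclidean (Hilbert--Schmidt) norm.

\begin{definition}
The {\bf Zolotarev distance of order 2} between $\mu$ and $\gamma$ is
$$
d_{Zol,2}(\mu,\gamma):=\sup\Big\{\int f\,d\mu-\int f\,d\gamma~;~f\in C^2(\R^n),\ \sup_x\|\nabla^2 f(x)\|_2\leq1\Big\}.
$$
\end{definition}

The main theorem of \cite{CF24} states that the moment assumption implies $C_{PK}(\mu)\geq1$ and, for a universal constant $c$,
\begin{equation}\label{eq:CF}
d_{Zol,2}(\mu,\gamma)\leq c\,n^2\sqrt{C_{PK}(\mu)\,(C_{PK}(\mu)-1)}.
\end{equation}
That paper is the closest earlier work, and it contains the only proof of \eqref{eq:CF} that we know of. Earlier stability results of the same kind, for the classical Poincar\'e constant, can be found in \cite{Ut89,CPU94,CFP19,Ser23}. In this note we give a simpler proof of \eqref{eq:CF}, in a stronger form.

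\begin{theorem}[Stability]\label{thm:main}
Under the moment assumption, $C_{PK}(\mu)\geq 1=C_{PK}(\gamma)$ and
$$
d_{Zol,2}(\mu,\gamma)\leq n\sqrt{C_{PK}(\mu)-1}.
$$
\end{theorem}

Since $C_{PK}(\mu)\geq1$, this gives \eqref{eq:CF} with $c=1$. We do not claim that the factor $n$ is optimal. As in \cite{CF24}, the value $C_{PK}(\gamma)=1$ is quoted from \cite{CDHMM}. It plays no part in the proof of the two inequalities, which is self-contained.

Every smooth compactly supported function is a multiple of an admissible $f$, so $d_{Zol,2}(\mu,\gamma)=0$ forces $\mu=\gamma$. We thus recover the equality case from \cite{CF24}.

\begin{corollary}[Rigidity]
Among measures satisfying the moment assumption, $\gamma$ is the unique minimizer of $C_{PK}$.
\end{corollary}

\section{Proof of Main Result}

\subsection{Notation}

A dot denotes the Euclidean scalar product of two vectors or two matrices, and $e_1,\dots,e_n$ is the standard basis. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, whether the functions take scalar, vector or matrix values. For $g\in C^3(\R^n)$, we set $\|D^3g\|_2^2:=\sum_{i,j,k}(\partial_{ijk}g)^2$.

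From now on, $\mu$ satisfies the moment assumption and $C:=C_{PK}(\mu)$. We take $C<\infty$, as there is otherwise nothing to prove.

\subsection{Remarks on the general approach}

We keep the two-step plan of \cite{CF24}, which comes from \cite{Ut89,CPU94,CF20}: derive an approximate Stein identity, then turn it into a bound on the distance. The quadratic test fields \eqref{eq:u}, and the idea of pairing them with fields $\psi e_k$, are also taken from \cite{CF24}. Lemma \ref{lem:scalar} below sharpens an estimate obtained there. The simplification comes from two changes.

First, we apply \eqref{eq:PK} directly to a perturbed test field and expand the squares. This replaces the quotient Hilbert space, the Riesz representation and the computation of the projection onto $\mathcal A$ in \cite{CF24}. It is close in spirit to the variational arguments used for the Poincar\'e inequality in \cite{BU84,CFP19,Fat21}.

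Second, the test fields produce an identity with quadratic coefficients, whereas Stein's method calls for the operator $x\cdot\nabla-\Delta$. In \cite{CF24} this gap is bridged by solving the Stein equation, subtracting a Taylor polynomial from the solution $\varphi$, and estimating the matrix field $x\varphi^T/|x|^2$. That field needs care at the origin, and since it is not symmetric, a separate transposition argument is required. We use only the dilated Hessians $(\nabla^2g)(tx)$. For these, the quadratic expression is an exact derivative in $t$, and integrating it over $[0,1]$ yields $x\cdot\nabla g-\Delta g$.

The remaining step is standard. It is the Ornstein--Uhlenbeck interpolation behind the work of Barbour \cite{Bar90} and G\"otze \cite{Got91}, with the derivative bound used in \cite[Section 2.2]{Fat21}. We write it out in full.

\subsection{An approximate Stein identity}

Gaussian integration by parts gives $\int(x\cdot\nabla g-\Delta g)\,d\gamma=0$. The aim of this subsection is the following version for $\mu$.

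\begin{lemma}[Approximate Stein Identity]\label{lem:stein}
If $g\in C^3(\R^n)$ has bounded second and third derivatives, then
$$
\left|\int(x\cdot\nabla g-\Delta g)\,d\mu\right|\leq\frac n2\sqrt{6(C-1)}\;\sup_x\|D^3g(x)\|_2 .
$$
\end{lemma}

We deduce it from a scalar estimate, whose proof is the only place where \eqref{eq:PK} is used.

\begin{lemma}\label{lem:scalar}
We have $C\geq1$. Moreover, for all indices $i,j$, equal or not, and every bounded $\psi\in C^1(\R^n)$ with bounded gradient,
\begin{equation}\label{eq:scalar}
\left|\int\Big((x_ix_j-\delta_{ij})\psi-2x_i\partial_j\psi+x_j\partial_i\psi\Big)d\mu\right|\leq\sqrt{6(C-1)}\;\|\nabla\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
For $i\neq j$, consider the field
\begin{equation}\label{eq:u}
u:=(1-x_j^2)\,e_i+x_ix_j\,e_j,\qquad\text{for which}\qquad 2\nabla_su=2x_i\,e_je_j^T-x_j\,(e_ie_j^T+e_je_i^T).
\end{equation}
By the moment assumption, $u$ is orthogonal in $L^2(\mu)$ to every affine field, and
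$$
\|u\|^2=\int(1-2x_j^2+x_j^4+x_i^2x_j^2)\,d\mu=3,\qquad 2\|\nabla_su\|^2=\int(2x_i^2+x_j^2)\,d\mu=3.
$$
For this field, \eqref{eq:PK} reads $3\leq3C$. Hence $C\geq1$.

Let $v$ be a bounded $C^1$ field with bounded derivatives. Applying \eqref{eq:PK} to $u+v-\int v\,d\mu$, we find a field $w$ that differs from $u+v$ by an affine field and satisfies $\|w\|^2\leq2C\|\nabla_s(u+v)\|^2$. (The infimum is attained because $\mathcal A$ is finite-dimensional.) Therefore
$$
2\langle u,u+v\rangle=2\langle u,w\rangle\leq C\|u\|^2+\frac1C\|w\|^2\leq3C+2\|\nabla_su+\nabla_sv\|^2 .
$$
Expanding the two ends gives
$$
\langle u,v\rangle-2\langle\nabla_su,\nabla_sv\rangle\leq\tfrac32(C-1)+\|\nabla_sv\|^2 .
$$
We replace $v$ by $\lambda v$ and optimize over $\lambda\in\R$ to obtain
\begin{equation}\label{eq:EL}
\big|\langle u,v\rangle-2\langle\nabla_su,\nabla_sv\rangle\big|\leq\sqrt{6(C-1)}\;\|\nabla_sv\|.
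\end{equation}

Now take $v=\psi e_j$ or $v=\psi e_i$. In both cases $\|\nabla_sv\|\leq\|\nabla\psi\|$, and by \eqref{eq:u},
$$
u\cdot v-2\nabla_su\cdot\nabla_sv=
\begin{cases}
x_ix_j\psi-2x_i\partial_j\psi+x_j\partial_i\psi&\text{if }v=\psi e_j,\\
(1-x_j^2)\psi+x_j\partial_j\psi&\text{if }v=\psi e_i.
\end{cases}
$$
So \eqref{eq:EL} gives \eqref{eq:scalar} for the pair $(i,j)$ in the first case, and for the pair $(j,j)$ in the second. Since $n\geq2$, this covers all pairs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
Let $M:=\sup_x\|D^3g(x)\|_2$, and define
$$
G(t):=\int\Big(x\cdot(\nabla g)(tx)-t\,(\Delta g)(tx)\Big)d\mu(x),\qquad 0\leq t\leq1.
$$
We must bound $|G(1)|$, and $G(0)=0$ because $\mu$ is centered. Fix $t$ and put $\psi_{ij}(x):=(\partial_{ij}g)(tx)$. Since $\mu$ has finite second moments, we may differentiate under the integral:
$$
G'(t)=\int\Big(\sum_{i,j}(x_ix_j-\delta_{ij})\psi_{ij}(x)-t\,x\cdot(\nabla\Delta g)(tx)\Big)d\mu(x).
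$$
By symmetry of the Hessian,
$$
\sum_{i,j}x_i\partial_j\psi_{ij}=\sum_{i,j}x_j\partial_i\psi_{ij}=t\,x\cdot(\nabla\Delta g)(tx).
$$
Hence $G'(t)$ is the sum over all $i,j$ of the integrals in \eqref{eq:scalar}, with $\psi=\psi_{ij}$. Also, $\sum_{i,j}|\nabla\psi_{ij}|^2\leq t^2M^2$ pointwise. Lemma \ref{lem:scalar} and the Cauchy--Schwarz inequality for these $n^2$ terms give
$$
|G'(t)|\leq\sqrt{6(C-1)}\,\sum_{i,j}\|\nabla\psi_{ij}\|\leq\sqrt{6(C-1)}\;n\,t\,M .
$$
Integrating over $t\in[0,1]$ proves the lemma.
\end{proof}

\subsection{Implementation of Stein's method by interpolation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $C\geq1$ is part of Lemma \ref{lem:scalar}. Let $f\in C^2(\R^n)$ satisfy $\|\nabla^2f\|_2\leq1$ everywhere, and let $Z$ have law $\gamma$. For $x\in\R^n$ and $0\leq\theta\leq\pi/2$, set
$$
Y:=x\sin\theta+Z\cos\theta,\qquad g_\theta(x):=\E f(Y),\qquad H(\theta):=\int g_\theta\,d\mu .
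$$
Then $H(0)=\int f\,d\gamma$ and $H(\pi/2)=\int f\,d\mu$. Since $\nabla f$ grows at most linearly, $H$ is $C^1$ and can be differentiated under the integral. For $0<\theta<\pi/2$, the Gaussian integration by parts $\E[Z\cdot\nabla f(Y)]=\cos\theta\;\E\Delta f(Y)$ gives
\begin{equation}\label{eq:flow}
\partial_\theta g_\theta(x)=\cos\theta\;x\cdot\E\nabla f(Y)-\sin\theta\cos\theta\;\E\Delta f(Y)=\cot\theta\,\big(x\cdot\nabla g_\theta-\Delta g_\theta\big)(x).
\end{equation}

The second derivatives $\partial_{ij}g_\theta(x)=\sin^2\theta\;\E\,\partial_{ij}f(Y)$ are bounded and smooth. Differentiating the Gaussian density of $Y$ with respect to $x_k$, we get
$$
\partial_{ijk}g_\theta(x)=\sin^2\theta\,\tan\theta\;\E\big[Z_k\,\partial_{ij}f(Y)\big].
$$
As $Z_1,\dots,Z_n$ are orthonormal, Bessel's inequality yields
$$
\sum_{i,j,k}\Big(\E\big[Z_k\,\partial_{ij}f(Y)\big]\Big)^2\leq\E\|\nabla^2f(Y)\|_2^2\leq1,
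$$
so $\|D^3g_\theta\|_2\leq\sin^2\theta\,\tan\theta$ everywhere. By \eqref{eq:flow} and Lemma \ref{lem:stein}, it follows that $|H'(\theta)|\leq\frac n2\sqrt{6(C-1)}\,\sin^2\theta$. Therefore
$$
\int f\,d\mu-\int f\,d\gamma\leq\frac n2\sqrt{6(C-1)}\int_0^{\pi/2}\sin^2\theta\,d\theta=\frac{\pi\sqrt6}{8}\,n\sqrt{C-1}.
$$
Since $\pi\sqrt6<8$ and $f$ was arbitrary, the theorem is proved.
\end{proof}

\begin{remark}
If the Hessian in the definition of $d_{Zol,2}$ is measured in operator norm, the distance grows by a factor of at most $\sqrt n$. Theorem \ref{thm:main} then gives the bound $n^{3/2}\sqrt{C_{PK}(\mu)-1}$, so \eqref{eq:CF} holds with $c=1$ under that convention as well.
\end{remark}

\end{document}
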